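\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{cor*}{Corollary}

\newcommand{\SL}{\mathrm{SL}_2(K)}
\newcommand{\He}{\operatorname{He}}
\newcommand{\N}{\mathcal N}

\begin{document}

\title{A degree bound for the invariants of genus 4 curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bouchet showed that the algebra of invariants of forms of bidegree $(3,3)$, which classifies the genus 4 curves lying on a smooth quadric, is generated by 65 elements. His proof has two parts, both done by computer: a bound of 52 on the degrees of the generators, and a rank computation up to that degree. We give a short proof of the first part which can be checked by hand. It uses no Gr\"obner basis, no Hilbert series and no system of parameters. We do not replace the second part, so the list of 65 generators still depends on a machine computation.
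\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Since Hilbert, the usual way to show that a list of invariants is complete has been to find equations for the nullcone, deduce a bound on the degrees of the generators, and compare dimensions up to that bound. Brouwer and Popoviciu~\cite{BP} treated binary forms of degree 10, and hence hyperelliptic curves of genus 4, in this way.
\medskip

Bouchet~\cite{Bou} did the same for bicubic forms, and found 65 generators. He computes a Hilbert series by residues, and exhibits a homogeneous system of parameters of degrees
\begin{equation}\label{eq:degrees}
2,\ 4,\ 4,\ 6,\ 6,\ 8,\ 8,\ 10,\ 12,\ 14
\end{equation}
by computing radicals of ideals on some fifteen normal forms. He then constructs secondary invariants for the identity component of the group, up to degree 58, and sorts them by sign. This gives the bound 52, below which he compares dimensions. We know of no other proof.
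\medskip

In this paper we obtain the same bound without a computer. We show that it is enough to know, for each $d$, the codimension of the zero set of \emph{all} invariants of degree at most $d$. With all these invariants at our disposal, the equations become elementary statements about four binary cubics.
\medskip

Several ideas come from earlier work. Forcing small covariants to be nullforms is the method of~\cite{BP}. The covariants $h$, $p$ and $c$ below, the first step of making $h$ a nullform, and the sequence~\eqref{eq:degrees} are taken from~\cite{Bou}. Dixmier's criterion~\cite{Dix} (see also~\cite{BDP}) already replaces explicit parameters by codimensions, but it asks for one inequality for each subsequence of the degrees. Lemma~\ref{lem:koszul}, a variation on a standard Koszul argument, needs only the initial segments. Lemma~\ref{lem:knop} is Knop's argument~\cite{Knop}, written out in our case.
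\medskip

Section~\ref{sec:geometry} recalls the link with curves, and Section~\ref{sec:tools} collects the tools. Section~\ref{sec:main} contains the proof.
\bigskip

We now fix notation. The field $K$ is algebraically closed of characteristic 0. We write $V_n$ for the space of binary forms of degree $n$, and $W_n=V_n\otimes V_n$ for the space of forms of bidegree $(n,n)$ in $(x,y)$ and $(u,v)$. The group $H=\SL\times\SL$ acts on $W_n$, and so does $G=H\rtimes\langle\sigma\rangle$, where $\sigma$ exchanges $(x,y)$ and $(u,v)$. We set $R=K[W_3]^G$. Then $K[W_3]^H=R\oplus R^-$, where $\sigma$ acts on $R^-$ by $-1$.
\medskip

Our results are the following.

\begin{theorem*}[see Theorem~\ref{thm:main}]
The nullcone of $W_3$ is defined by the invariants of degree at most $14$, and $K[W_3]^G$ is generated by the invariants of degree at most $52$.
\end{theorem*}

\begin{cor*}[see Corollary~\ref{cor:rank}]
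The $65$ invariants of~\cite[Appendix A]{Bou} generate $K[W_3]^G$ if and only if, for $d=2,4,\dots,52$, their monomials of degree $d$ span a space of the dimension $N_d$ given by~\eqref{eq:Nd}.
\end{cor*}

Both statements are proved in full, and no result of~\cite{Bou} is used. They fall short of an independent proof of Bouchet's theorem by one step, namely the 26 rank equalities in the corollary. These are the outcome of the computation reported in~\cite[Section 4.4]{Bou}. We have neither repeated that computation nor found a way to avoid it.

\section{Geometry of the problem}\label{sec:geometry}

The canonical model of a non-hyperelliptic curve of genus 4 lies on exactly one quadric. If this quadric is smooth, it is $\mathbb P^1\times\mathbb P^1$ and the curve is cut out by a form $f\in W_3$, well defined up to $G$ and a scalar. Generators of $R$ then classify such curves up to isomorphism; see~\cite[Section 4.1]{Bou} and~\cite[Section 2]{Fed}. Curves on a quadric cone lead to a different algebra, which we do not consider.
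\medskip

Let $X=\operatorname{Spec}R$, and let $\pi:W_3\to X$ be the quotient map. It is surjective and sends closed $G$-stable sets to closed sets. The fibre over the vertex of the cone $X$ is the nullcone $\N$, whose elements we call \emph{null}. The ring $R$ is normal, and it is Cohen--Macaulay by the theorem of Hochster and Roberts~\cite{HR}.

\section{Preliminaries}\label{sec:tools}

\subsection{A degree bound from heights}

\begin{lemma}\label{lem:koszul}
Let $A$ be a finitely generated graded Cohen--Macaulay domain of dimension $r$, with $A_0=K$, whose graded canonical module $\omega$ is zero in degrees less than $e$. Let $d_1\le\dots\le d_r$ be integers such that, for each $k$, the ideal generated by $A_1+\dots+A_{d_k}$ has height at least $k$. Then $A$ is generated in degrees at most $\max(d_r,\ d_1+\dots+d_r-e)$.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_m$ be a homogeneous basis of $A_1+\dots+A_{d_r}$, ordered by degree, and let $I$ be the ideal it generates. Let $H^j_i$ be the $j$-th Koszul cohomology of $g_1,\dots,g_i$ with values in $\omega$. Since $\omega$ is a maximal Cohen--Macaulay module, $H^j_i=0$ for $j<\operatorname{ht}(g_1,\dots,g_i)$, and $H^r_m=\operatorname{Ext}^r_A(A/I,\omega)$~\cite[Theorem 1.6.16]{BH}. By graded local duality~\cite[Theorem 3.6.19]{BH}, the latter module is the graded $K$-dual of $A/I$.

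We claim that, for $j\le r$, the module $H^j_i$ is zero in degrees less than $e-(d_1+\dots+d_j)$. This is clear for $i=0$. For $i>0$ there is an exact sequence
\[H^{j-1}_{i-1}(\deg g_i)\longrightarrow H^j_i\longrightarrow H^j_{i-1}\,.\]
If the left term is not zero, then $\operatorname{ht}(g_1,\dots,g_{i-1})<j$, which forces $\deg g_i\le d_j$. The claim follows by induction on $i$.

Hence $A_d\subset I$ for $d>d_1+\dots+d_r-e$. If also $d>d_r$, every element of $A_d$ is a sum of products of elements of smaller degree.
\end{proof}

\subsection{Transvectants of binary cubics}

We write $(m_0,m_1,m_2,m_3)$ for the cubic $m=m_0u^3+3m_1u^2v+3m_2uv^2+m_3v^3$, and $(k_0,k_1,k_2)$ for the quadratic form $k_0u^2+k_1uv+k_2v^2$. Up to constants, the third, second and first transvectants of two cubics are
\begin{align*}
(n\,|\,m)&=n_0m_3-3n_1m_2+3n_2m_1-n_3m_0\,,\\
[n,m]&=(n_0m_2-2n_1m_1+n_2m_0,\ \ n_0m_3-n_1m_2-n_2m_1+n_3m_0,\ \ n_1m_3-2n_2m_2+n_3m_1)\,,\\
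\{n,m\}&=\Delta_{01}u^4+2\Delta_{02}u^3v+(\Delta_{03}+3\Delta_{12})u^2v^2+2\Delta_{13}uv^3+\Delta_{23}v^4\,,
\end{align*}
where $\Delta_{ij}=n_im_j-n_jm_i$. The first of these is a symplectic form, and we write $m\perp n$ when it vanishes. The Hessian $[n,n]$ is zero exactly when $n$ is a cube.

A binary quartic is \emph{null} if its invariants of degrees 2 and 3 vanish, that is, if it has a triple factor. The zero form counts as a square, as a cube and as a null quartic. Up to $\SL$ and a scalar, a non-zero cubic $n$ is one of the following three.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}
\hline
n & (n\,|\,m) & [n,m] & \{n,m\}\text{ when }m\perp n\\
\hline
(1,0,0,1) & m_3-m_0 & (m_2,\ m_0+m_3,\ m_1) & m_1u^4+2m_2u^3v-2m_1uv^3-m_2v^4\\
\hline
(0,0,1,0) & 3m_1 & (m_0,\ -m_1,\ -2m_2) & -2m_0u^3v+m_3v^4\\
\hline
(0,0,0,1) & -m_0 & (0,\ m_0,\ m_1) & \text{not needed}\\
\hline
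\end{array}
\]

\begin{lemma}\label{lem:cubics}
Let $m\perp n$.
\begin{enumerate}
\item If $n=(1,0,0,1)$, then $[n,m]$ is a square if and only if $m_0^2=m_1m_2$, and $\{n,m\}$ is null if and only if $m_1^3=m_2^3$. In the latter case, an element of $\SL$ fixing $n$ makes $m_1=m_2$, and then $\{n,m\}=m_1(u-v)(u+v)^3$.
\item If $n=(0,0,1,0)$, then $[n,m]$ is a square if and only if $m_0m_2=0$, and $\{n,m\}$ is null if and only if $m_0m_3=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is read from the table. The invariants of the first quartic are $0$ and $(m_2^3-m_1^3)/4$. For $\zeta^3=1$, the substitution $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$ fixes $(1,0,0,1)$ and multiplies $m_1/m_2$ by $\zeta^2$.
\end{proof}

\subsection{Covariants of bicubic forms}

We write $f\in W_3$ as
\[f=f_0x^3+3f_1x^2y+3f_2xy^2+f_3y^3,\qquad f_i=(a_{i0},a_{i1},a_{i2},a_{i3}),\]
and call the cubics $f_i$ its \emph{rows}. The involution $\sigma$ transposes the matrix $(a_{ij})$.

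\begin{lemma}\label{lem:null}
If $f_0=0$, $f_1$ is a cube and $f_1\perp f_2$, then $f$ is null. In particular, a form divisible by the square of a linear form is null.
\end{lemma}

\begin{proof}
We may assume that $f_1\in Kv^3$ and that $v$ divides $f_2$. Give $x,y,u,v$ the weights $-2,2,-1,1$. Every monomial of $f$ then has positive weight.
\end{proof}

Let $P_{ij}=(f_i\,|\,f_j)$. Up to constants, the transvectants of $f$ with itself of indices $(3,3)$, $(1,3)$, $(3,1)$ and $(2,2)$ are
\begin{align*}
I_2&=P_{03}-3P_{12}\,,\\
p&=P_{01}x^4+2P_{02}x^3y+(P_{03}+3P_{12})x^2y^2+2P_{13}xy^3+P_{23}y^4\,,\\
q&=\{f_0,f_3\}-3\{f_1,f_2\}\,,\\
h&=h_0x^2+h_1xy+h_2y^2\,,
\end{align*}
where
\[h_0=[f_0,f_2]-[f_1,f_1],\qquad h_1=[f_0,f_3]-[f_1,f_2],\qquad h_2=[f_1,f_3]-[f_2,f_2].\]
Let $\tilde p(x,y)$ be the discriminant of $h$ with respect to $u,v$, and $\tilde q(u,v)=h_1^2-4h_0h_2$ its discriminant with respect to $x,y$. The map $f\mapsto h$ commutes with $\sigma$, while $\sigma$ exchanges the pairs of quartics $(p,\tilde p)$ and $(q,\tilde q)$.

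For two forms $g,k$ we put $\langle g,k\rangle=g(\partial_y,-\partial_x,\partial_v,-\partial_u)\,k$. This operation is $G$-equivariant. If $\ell\neq0$ is linear and $k$ is a binary quartic, then $\langle\ell^4,k\rangle=0$ exactly when $\ell$ divides $k$. We write $\He$ for the Hessian of a quartic; thus $\He(y^3(sx+ty))=-9s^2y^4$.

The covariants $c=\frac1{36}\langle h,f\rangle$ and $c'=\langle c,h\rangle$ take values in $W_1$ and have degrees 3 and 5. We shall use the following elements of $R$, indexed by their degree:
\begin{align*}
A_8&=\langle\He p,\tilde p\rangle+\langle\He q,\tilde q\rangle, & B_8&=\langle h^2,pq\rangle,\\
A_{10}&=\langle\He\tilde p,p\rangle+\langle\He\tilde q,q\rangle, & C_8&=\langle c^2,h\rangle.
\end{align*}

Finally, $G$ acts on $W_1$ through the full orthogonal group $\mathrm O_4$, and $W_2$ is the space of traceless self-adjoint endomorphisms of $W_1$. By the first fundamental theorem for $\mathrm O_4$~\cite[Chapter 11]{Pro}, $K[W_2]^G$ is generated by the traces of the second, third and fourth powers. Evaluating them on $h$ gives invariants $J_4,J_6,J_8\in R$. If all three vanish at $f$, then $h$ is in the nullcone of $W_2$. By the Hilbert--Mumford criterion we can then move $f$ by $G$ so that all monomials of $h$ have positive weight, for weights $-k,k,-l,l$ on $x,y,u,v$ with $k\ge l\ge0$. This means that
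\begin{equation}\label{eq:hnull}
h=\varepsilon\,xyv^2+y^2(\kappa_0u^2+\kappa_1uv+\kappa_2v^2)\,.
\end{equation}

\section{Invariants of bicubic forms}\label{sec:main}

\subsection{Invariants and anti-invariants of small degree}

For a partition $\lambda$ with at most four parts, let $S_\lambda$ be the Schur functor, $M_\lambda=(S_\lambda V_3)^{\SL}$ and $m_\lambda=\dim M_\lambda$. The module $V_3$ is self-dual, so the Cauchy formula gives $K[W_3]_d=\bigoplus_{|\lambda|=d}S_\lambda V_3\otimes S_\lambda V_3$, with $\sigma$ exchanging the two factors. Hence
\[R_d=\bigoplus_{|\lambda|=d}S^2M_\lambda,\qquad R^-_d=\bigoplus_{|\lambda|=d}\Lambda^2M_\lambda\,.\]
Both spaces are zero for odd $d$, and
\begin{equation}\label{eq:Nd}
N_d:=\dim R_d=\sum_{|\lambda|=d}\binom{m_\lambda+1}{2}\,.
\end{equation}
Here $m_\lambda$ is the constant term of $(1-t^2)\,s_\lambda(t^3,t,t^{-1},t^{-3})$, where $s_\lambda$ is the Schur polynomial.

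\begin{lemma}\label{lem:anti}
We have $R_d^-=0$ for $d<6$, and $\dim R^-_6=1$.
\end{lemma}

\begin{proof}
Let $\chi_\lambda$ be the dimension of the irreducible representation of the symmetric group indexed by $\lambda$. Then $\sum_{|\lambda|=d} m_\lambda\chi_\lambda$ is the number of invariants in $V_3^{\otimes d}$. By the Clebsch--Gordan rule it equals $1$, $4$, $34$ for $d=2,4,6$. This settles $d=2$. For $d=4$, we have $m_{(4)}=m_{(1^4)}=1$, and $\chi_\lambda\ge2$ for the other partitions, so all $m_\lambda$ are at most 1.

Let $d=6$. Since $\Lambda^2V_3=V_4\oplus V_0$, the module $S^3(\Lambda^2V_3)=S_{(3,3)}V_3\oplus S_{(2,2,1,1)}V_3$ has three independent invariants. Its second summand is isomorphic to $\Lambda^2V_3$. So $m_{(3,3)}=2$ and $m_{(2,2,1,1)}=1$, and these account for $2\cdot5+9=19$ of the 34. Any other $\lambda$ with $m_\lambda\ge2$ would have $\chi_\lambda\le7$, and would be $(6)$, $(5,1)$ or $(2,2,2)$. Now $m_{(6)}+m_{(5,1)}$ counts the covariants of degree 5 and order 3 of a binary cubic, and the only one is the cubic times its discriminant. Lastly $S_{(2,2,2)}V_3\simeq V_6\oplus V_2$ has no invariant.
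\end{proof}

We fix a generator $z$ of $R^-_6$, so that $z^2\in R_{12}$.

\subsection{The canonical module}

\begin{lemma}\label{lem:knop}
The ring $R$ has dimension $10$, and its canonical module is zero in degrees less than $22$.
\end{lemma}

\begin{proof}
A non-zero element of $\mathfrak{sl}_2$ has a cyclic vector in $V_3$. An element of $W_3$ killed by $(\xi',\xi'')\ne0$ is a matrix intertwining two endomorphisms, one of which is cyclic. So the kernel of $(\xi',\xi'')$ has dimension at most 4. The forms with infinite stabilizer therefore make up a set of dimension at most $4+5=9$. Since $H$ has no non-trivial character, it follows that $\dim R=16-6=10$.

Let $\xi_1,\dots,\xi_6$ be the vector fields on $W_3$ given by a basis of the Lie algebra of $H$. Let $\Theta$ be the contraction of the volume form with $\xi_1\wedge\dots\wedge\xi_6$. It is an $H$-invariant 10-form, of degree 16 for the action of scalars, and it vanishes on no divisor. The determinant of $\sigma$ is $(-1)^6$ on $W_3$ and $(-1)^3$ on the Lie algebra, so $\sigma^*\Theta=-\Theta$.

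The canonical module of $R$ is the module of regular 10-forms on the smooth locus of $X$. Let $\eta\ne0$ be such a form, of degree $d$. An $H$-stable prime divisor of $W_3$ is defined by an $H$-invariant, so its image in $X$ is a divisor. Hence the preimage of the singular locus of $X$ contains no divisor, and $\pi^*\eta$ is regular on $W_3$. Both $\pi^*\eta$ and $\Theta$ are killed by contraction with each $\xi_i$, and at a general point such 10-forms make up a line. So $\pi^*\eta=\phi\,\Theta$ with $\phi$ rational, and $\phi$ is a polynomial because $\Theta$ vanishes on no divisor. Then $0\neq\phi\in R^-_{d-16}$, and $d\ge22$ by Lemma~\ref{lem:anti}.
\end{proof}

\subsection{Forms whose first invariants vanish}

Let $Y\subset W_3$ be the zero set of $R_2$, $R_4$, $R_6$, $z$, $J_8$ and $A_{10}$. It is a $G$-stable cone. By Lemma~\ref{lem:anti}, all homogeneous $H$-invariants of degrees 1 to 6 vanish on $Y$. So for $f\in Y$,
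\begin{equation}\label{eq:Y}
I_2=0,\qquad p\text{ and }q\text{ are null},\qquad\langle\tilde p,p\rangle=\langle\tilde q,q\rangle=0\,.
\end{equation}
For $\zeta^3=1$ we define the linear spaces
\begin{align*}
E_0&=\operatorname{span}\big(x^3(u^3+v^3),\ xy^2(u^3-v^3)\big),\\
E_\zeta&=\operatorname{span}\big(x^3(u^3+v^3),\ x^2y(u+\zeta v)^3,\ y^3(u^3-3u^2v-3uv^2+v^3)\big).
\end{align*}

\begin{prop}\label{prop:class}
Every $f\in Y\setminus\N$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] It is $G$-equivalent to a form
\[F(\alpha,\beta,\gamma,\delta)=3x^3(\alpha u^2v+\beta uv^2)+3x^2yu^3+y^3(3\gamma uv^2+\delta v^3),\qquad\alpha\gamma=0.\]
\item[(b)] It is $G$-equivalent to an element of $E_0$ or of some $E_\zeta$, and $A_8(f)\ne0$.
\item[(c)] We have $\tilde p=\tilde q=0$ and $B_8(f)\ne0$.
\end{enumerate}
\end{prop}

The proof occupies the next three lemmas. In all of them, $f\in Y\setminus\N$.

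\begin{lemma}\label{lem:reduce}
Unless \textup{(c)} holds, we can move $f$ by $G$ so that
\begin{equation}\label{eq:normal}
h_0=0,\qquad h_1\text{ is a square},\qquad P_{01}=0\,.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $h$ has the form~\eqref{eq:hnull}, so only $P_{01}$ remains to be dealt with. We have
\[\tilde p=-4\varepsilon\kappa_0\,xy^3+(\kappa_1^2-4\kappa_0\kappa_2)\,y^4,\qquad\tilde q=\varepsilon^2v^4.\]
Thus $A_{10}(f)$ is a non-zero constant times $(\varepsilon\kappa_0)^2P_{01}$, and we are done if $\varepsilon\kappa_0\neq0$. Otherwise we may assume that $\kappa_0=0$, after a change of $(u,v)$ if $\varepsilon=0$. The shape of $h$ is now preserved by $\sigma$.

Let $Q_{01}$ be the coefficient of $u^4$ in $q$. We are done if $P_{01}=0$, and also if $Q_{01}=0$, by applying $\sigma$. If $P_{01}Q_{01}\ne0$, then~\eqref{eq:Y} gives $\kappa_1=\varepsilon=0$, so $h=\kappa_2y^2v^2$. If $\kappa_2=0$, we choose $(x,y)$ so that $y$ divides $p$. If $\kappa_2\ne0$, then $\tilde p=\tilde q=0$ and $B_8(f)$ is a non-zero multiple of $\kappa_2^2P_{01}Q_{01}$, which is (c).
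\end{proof}

Conditions~\eqref{eq:normal}, and the vanishing of $P_{02}$, are preserved by the second factor of $H$ and by the diagonal torus of the first. They are also preserved by the \emph{translations} $x\mapsto x+sy$, which replace $f_1$ by $f_1+sf_0$. In particular we may bring $f_0$, if it is not zero, to one of the three forms of the table.

\begin{lemma}\label{lem:simple}
If~\eqref{eq:normal} holds and $P_{02}\ne0$, then \textup{(b)} holds.
\end{lemma}

\begin{proof}
The null quartic $p$ has $y$ as a simple factor, so after a translation $p=2P_{02}x^3y$. Since $I_2=0$, all $P_{ij}$ with $i<j$ vanish except $P_{02}$. So $f_0$ and $f_2$ span a non-degenerate plane $\Pi$, and $f_1,f_3$ are orthogonal elements of the non-degenerate plane $\Pi^\perp$. We can therefore write $f_1=\lambda n$ and $f_3=\mu n$ with $0\ne n\in\Pi^\perp$. Then
\[[f_0,f_2]=\lambda^2[n,n],\qquad h_1=[n,m],\qquad q=\{m',n\},\]
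where $m=\mu f_0-\lambda f_2$ and $m'=\mu f_0+3\lambda f_2$. There are three cases.
\medskip

\emph{Case 1: $\lambda^2[n,n]=0$.} We have $[f_0,f_2]=0$ and $(f_0\,|\,f_2)\ne0$. By the table, we may assume that $f_0=(1,0,0,1)$, and then $f_2=(t,0,0,-t)$ with $t\neq0$. Hence $n=(0,n_1,n_2,0)$, which is not a cube, and so $\lambda=0$. Now $h_1=[f_0,f_3]$ and $q=\{f_0,f_3\}$. Lemma~\ref{lem:cubics}(1) gives $a_{31}a_{32}=0$ and $a_{31}^3=a_{32}^3$, so $f_3=0$. Thus $f\in E_0$ and $h=2t^2y^2uv$. We get $\tilde p=4t^4y^4$ and $\tilde q=0$, while $\He p$ is a non-zero multiple of $x^4$. So $A_8(f)\ne0$.
\medskip

\emph{Case 2: $\lambda\ne0$ and $n=(0,0,1,0)$.} Write $f_0=(s_0,0,s_2,s_3)$ and $f_2=(t_0,0,t_2,t_3)$. The conditions on $[f_0,f_2]$ and $P_{02}$ read
\[s_0t_2+s_2t_0=0,\qquad s_0t_3+s_3t_0=0,\qquad s_2t_2=\lambda^2,\qquad s_0t_3-s_3t_0\ne0\,.\]
So all six entries are non-zero, and $f_2=\rho\,(s_0,0,-s_2,-s_3)$ with $\rho\ne0$. By Lemma~\ref{lem:cubics}(2), we have $m_0m_2=0$ and $m'_0m'_3=0$. The first equation gives $\mu^2=\lambda^2\rho^2$ and the second gives $\mu^2=9\lambda^2\rho^2$, a contradiction.
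\medskip

\emph{Case 3: $\lambda\ne0$ and $n=(1,0,0,1)$.} Let $L$ be the isotropic plane of cubics $(s,t,t,s)$. The cubics $m$ and $m'$ are non-zero elements of $\Pi$, so they are not multiples of $n$. By Lemma~\ref{lem:cubics}(1), we may assume that $m'\in L$ and that $q$ is a non-zero multiple of $(u-v)(u+v)^3$.

We have $h_1=(m_2,2m_0,m_1)=\ell^2$ for a linear form $\ell\ne0$. Since $\tilde q=\ell^4$, equation~\eqref{eq:Y} shows that $\ell$ divides $q$. Hence $m$ is a multiple of $(e,1,1,e)$ with $e=\pm1$. In particular $m\in L$, and so $4\lambda f_2=m'-m$ and $\mu f_0=m+\lambda f_2$ lie in $L$. As $P_{02}\ne0$, we have $f_0\notin L$. Therefore $\mu=0$, and $f_2$ is a non-zero multiple of $(e,1,1,e)$.

Write $f_0=(s_0,s_1,s_2,s_0)$. The coefficients of $u^2$ and $v^2$ in $[f_0,f_2]=(0,2\lambda^2,0)$ give
\[s_0-2s_1+es_2=0=es_1-2s_2+s_0\,.\]
So $(2+e)(s_2-s_1)=0$ and $f_0\in L$, a contradiction.
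\end{proof}

\begin{lemma}\label{lem:triple}
If~\eqref{eq:normal} holds and $P_{02}=0$, then \textup{(a)} or \textup{(b)} holds.
\end{lemma}

\begin{proof}
The null quartic $p$ is divisible by $y^2$, hence by $y^3$. Together with $I_2=0$, this shows that $f_0$ is orthogonal to every row and that $f_1\perp f_2$. We also have $[f_0,f_2]=[f_1,f_1]$. If $f_0=0$, then $f_1$ is a cube and $f$ is null by Lemma~\ref{lem:null}. Three cases remain.
\medskip

\emph{Case 1: $f_0=(0,0,0,1)$.} All $a_{i0}$ vanish. The equation $[f_0,f_2]=[f_1,f_1]$ gives $a_{11}=0$ and $a_{21}=-2a_{12}^2$. Then $P_{12}=-6a_{12}^3$, so $a_{12}=a_{21}=0$. Lemma~\ref{lem:null} applies to $\sigma f$, so this case does not occur.
\medskip

\emph{Case 2: $f_0=(0,0,1,0)$.} All $a_{i1}$ vanish, and after a translation $f_1=(k,0,0,l)$. The equation $[f_0,f_2]=[f_1,f_1]$ reads $(a_{20},0,-2a_{22})=(0,2kl,0)$. Hence $kl=0$, $f_2=a_{23}v^3$, and $ka_{23}=P_{12}=0$. It follows that $[f_1,f_2]$ and $\{f_1,f_2\}$ vanish, so $h_1=[f_0,f_3]$ and $q=\{f_0,f_3\}$. By Lemma~\ref{lem:cubics}(2), either $a_{30}=0$ or $f_3=a_{30}u^3$. This leaves four possibilities.
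\begin{itemize}
\item[$-$] If $k=0$ and $a_{30}=0$, then $v^2$ divides $f$, so $f$ is null.
\item[$-$] If $k=0$ and $f_3=a_{30}u^3$, then $\sigma$ followed by $(x,y)\mapsto(y,-x)$ turns $f$ into $F(-l,-a_{23},0,a_{30})$.
\item[$-$] If $k\ne0$ and $a_{30}=0$, then $l=0$ and $f_2=0$. Scaling $k$ to 1 with the diagonal torus turns $f$ into some $F(0,\beta,\gamma,\delta)$.
\item[$-$] If $k\ne0$ and $f_3=a_{30}u^3$, then $f=3x^3uv^2+(3kx^2y+a_{30}y^3)u^3$. The rows of $\sigma f$, in reverse order, begin with $0$, a cube, $0$. So $f$ is null by Lemma~\ref{lem:null}.
\end{itemize}
\medskip

\emph{Case 3: $f_0=(1,0,0,1)$.} After a translation, $f_1=(0,s_1,s_2,0)$. The conditions $f_2\perp f_0$ and $[f_0,f_2]=[f_1,f_1]$ give
\[f_2=(-s_1s_2,\ -2s_2^2,\ -2s_1^2,\ -s_1s_2),\qquad P_{12}=6(s_1^3-s_2^3).\]
So $s_2=\zeta s_1$ with $\zeta^3=1$, and $f_1+\zeta^2s_1f_0=\zeta^2s_1(u+\zeta v)^3$. After a second translation, $f_1$ is a multiple of $\ell^3$, where $\ell$ is a linear factor of $f_0$. Now $[f_0,f_2]=0$ and $f_2\perp f_0$, which forces $f_2=0$.

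Thus $h_1=[f_0,f_3]$ and $q=\{f_0,f_3\}$. By Lemma~\ref{lem:cubics}(1), we may assume that $f_3=t\,(e,1,1,e)$ with $e=\pm1$. We have $t\ne0$, since $x^2$ does not divide $f$.

Suppose that $e=1$, so that $f_3=t(u+v)^3$. If $f_1$ is a multiple of $(u+v)^3$, we take $u+v$ as the new variable $v$, and Lemma~\ref{lem:null} applies to $\sigma f$. So $f_1\ne0$, and $\ell$ and $u+v$ are two distinct factors of $f_0$. Taking suitable multiples of them as the new $u$ and $v$ turns $f$ into some $F(\alpha,\beta,0,\delta)$.

Suppose that $e=-1$. Then $f$ lies in some $E_\zeta$, and
\[\tilde q=t^2(u-v)^4,\qquad q=t(u-v)(u+v)^3.\]
So $\langle\He q,\tilde q\rangle\ne0$. On the other hand $\He p\in Ky^4$, and $y$ divides $\tilde p$ because $h_0=0$. So $\langle\He p,\tilde p\rangle=0$, and $A_8(f)\ne0$.
\end{proof}

This proves Proposition~\ref{prop:class}.

\subsection{Codimensions}

Let $Z_d\subset X$ be the zero set of $R_1+\dots+R_d$.

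\begin{prop}\label{prop:heights}
For $d=2,4,6,8,10,12,14$, the codimension of $Z_d$ in $X$ is at least $1,3,5,7,8,9,10$ respectively.
\end{prop}

\begin{proof}
\emph{Degrees $2$ and $4$.} The quadratic form $I_2$ has rank 16, so $K[W_3]/(I_2)$ is factorial~\cite[Exercise II.6.5]{Har}. Its $H$-invariants come from $K[W_3]^H$, so there are none in degrees 1, 2 and 3. The irreducible polynomial $D=\det(a_{ij})\in R_4$ is non-zero in this ring. Its prime factors there are homogeneous, and they are $H$-invariant because $H$ is connected and has no non-trivial character. So $D$ is prime modulo $I_2$.

At the form with rows $v^3,\ 0,\ 3u^2v,\ 0$ we have $I_2=D=0$ and $h=x^2v^2+2y^2u^2$, so $\langle h,h\rangle\ne0$. Hence $I_2,D,\langle h,h\rangle$ is a regular sequence in $K[W_3]$. It is then regular in the direct summand $R$, which gives the first two bounds.
\medskip

\emph{The forms $F$.} Let $F=F(\alpha,\beta,\gamma,\delta)$ with $\alpha\gamma=0$, and suppose that $F$ is not null. By Lemma~\ref{lem:null}, neither $(\alpha,\beta)$ nor $(\gamma,\delta)$ is zero. With $\varepsilon=\alpha\delta-2\beta\gamma$, the definitions give
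\[h=\varepsilon\,xyv^2+y^2(\gamma u^2+\delta uv),\qquad c=x\big((3\beta\gamma-2\alpha\delta)u-\beta\delta v\big),\qquad C_8(F)=-8\beta\delta^2\varepsilon\,.\]
If $\tilde p=\tilde q=0$, then $\varepsilon=\delta=0$, so $\beta\gamma=\alpha\gamma=0$, which is impossible. If $C_8(F)=0$, then exactly two parameters are non-zero, as in the following table. The covariants are given up to non-zero constants.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|}
\hline
\text{non-zero parameters} & c & c' & \text{non-zero invariant} & \text{degree}\\
\hline
\alpha,\ \delta & xu & \text{not needed} & \langle c^3,F\rangle & 10\\
\hline
\beta,\ \gamma & xu & xv & \langle c^2c',F\rangle & 12\\
\hline
\beta,\ \delta & xv & yv & \langle c\,c'^2,F\rangle & 14\\
\hline
\end{array}
\]
Indeed, these three contractions pick out the coefficients of $y^3v^3$, $y^3uv^2$ and $x^2yu^3$ in $F$.

The torus $(x,y,u,v)\mapsto(s^3x,s^{-3}y,s^{-1}u,sv)$ multiplies $\alpha,\beta,\gamma,\delta$ by $s^8,s^{10},s^{-8},s^{-6}$. So the forms of type (a) have an image of dimension at most 2 in $X$, and those of the table an image of dimension at most 1.
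\medskip

\emph{Degree $6$.} We use repeatedly that a homogeneous equation of positive degree lowers the dimension of a closed cone by at most one.

The spaces $E_0$ and $E_\zeta$ have dimension at most 3, and the diagonal torus of the first factor of $H$ acts non-trivially on them. So their images have dimension at most 2. The forms of type (c) lie in the closed $G$-stable cone $Y_0=\{f\in Y:\tilde p=\tilde q=0\}$. This cone contains no form of type (b), since $A_8$ vanishes on it, and no non-null form of type (a), as we just saw. Hence $B_8$ vanishes on $\pi(Y_0)$ only at the vertex, and $\dim\pi(Y_0)\le1$.

By Proposition~\ref{prop:class}, we get $\dim\pi(Y)\le2$. As $\pi(Y)$ is cut out in $Z_6$ by the three invariants $J_8$, $A_{10}$ and $z^2$, we conclude that $\dim Z_6\le5$.
\medskip

\emph{Degrees $8$ to $14$.} Let $T$ be the zero set of $A_{10}$ and $z^2$ in $Z_8$. A non-null form above $T$ lies in $Y$ and satisfies $A_8=B_8=C_8=0$. By Proposition~\ref{prop:class}, it is equivalent to a form of the table. So $\dim T\le1$, and therefore
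\[\dim Z_8\le3,\qquad\dim Z_{10}\le2,\qquad\dim Z_{12}\le1\,.\]
Finally $Z_{14}\subset T$, and the table shows that $Z_{14}$ is the vertex.
\end{proof}

\subsection{Generators of $K[W_3]^G$}

\begin{theorem}\label{thm:main}
The nullcone of $W_3$ is defined by the invariants of degree at most $14$, and $K[W_3]^G$ is generated by the invariants of degree at most $52$.
\end{theorem}

\begin{proof}
The first statement is the case $d=14$ of Proposition~\ref{prop:heights}. By the same proposition and Lemma~\ref{lem:knop}, we can apply Lemma~\ref{lem:koszul} to $R$ with $e=22$ and the sequence~\eqref{eq:degrees}. The sum of this sequence is 74, and $74-22=52$.
\end{proof}

\begin{cor}\label{cor:rank}
A set of homogeneous elements of $K[W_3]^G$ of positive degree generates this algebra if and only if, for $d=2,4,\dots,52$, its monomials of degree $d$ span a space of dimension $N_d$.
\end{cor}

\begin{proof}
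By~\eqref{eq:Nd}, the condition says that the subalgebra generated by the set contains $R_d$ for all $d\le52$. We conclude by Theorem~\ref{thm:main}.
\end{proof}

To recover Bouchet's theorem, one applies Corollary~\ref{cor:rank} to the 65 invariants of~\cite[Appendix A]{Bou}. In that list, $j_{12,7}$, $j_{12,8}$ and $j_{12,9}$ are printed with an outer transvectant of index 1; it must be read as 3 for them to be invariants. What is left to check is that, for each even $d\le52$, the matrix of values of the monomials of degree $d$ at sufficiently many forms has rank $N_d$. This is a finite problem of linear algebra, but a large one. It is the step for which we rely on the computation reported in~\cite[Section 4.4]{Bou}.

\begin{thebibliography}{99}

\bibitem{Bou} T. Bouchet, \emph{Invariants of genus 4 curves}, arXiv:2310.01158 (2023).

\bibitem{BP} A. E. Brouwer and M. Popoviciu, \emph{The invariants of the binary decimic}, J. Symbolic Comput. 45 (2010), 837--843.

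\bibitem{Dix} J. Dixmier, \emph{Quelques r\'esultats et conjectures concernant les s\'eries de Poincar\'e des invariants des formes binaires}, Lecture Notes in Math. 1146, Springer, 1985, 127--160.

\bibitem{BDP} A. E. Brouwer, J. Draisma and M. Popoviciu, \emph{The degrees of a system of parameters of the ring of invariants of a binary form}, arXiv:1404.5722 (2014).

\bibitem{Knop} F. Knop, \emph{Der kanonische Modul eines Invariantenrings}, J. Algebra 127 (1989), 40--54.

\bibitem{Fed} M. Fedorchuk, \emph{The final log canonical model of the moduli space of stable curves of genus four}, arXiv:1106.5012 (2011).

\bibitem{HR} M. Hochster and J. L. Roberts, \emph{Rings of invariants of reductive groups acting on regular rings are Cohen--Macaulay}, Adv. Math. 13 (1974), 115--175.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

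\bibitem{Pro} C. Procesi, \emph{Lie groups: an approach through invariants and representations}, Springer, 2007.

\bibitem{Har} R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\end{thebibliography}

\end{document}
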